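\documentclass[12pt,a4paper]{article}

\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage{enumitem}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\onu}{\overline{\nu}}
\newcommand{\J}{\mathcal{J}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Optimally stopping at a given distance from the ultimate supremum: general L\'evy processes and convex penalties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We solve the problem of stopping a L\'evy process that drifts to $-\infty$ so as to minimise the expectation of a convex function of the distance to its ultimate supremum. The process may jump in both directions, and nothing is assumed beyond finiteness of the value. It is optimal either to stop at once or to stop when the drawdown first exceeds a constant level, and we identify this level in terms of two-sided exit probabilities. For squared error and spectrally negative processes this proves a conjecture of Carvajal Pinto and van Schaik, who solved that case under an exponential moment condition. We also prove a converse: among unimodal loss functions of subexponential growth, only the convex ones give a solution of this form for all processes and all target distances.
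\end{abstract}

\section{Introduction}\label{sec_intro}

Let $X=(X_t)_{t\geq0}$ be a real valued L\'evy process with $X_0=0$, relative to a filtration $\mathbf F=(\mathcal F_t)_{t\geq0}$ that satisfies the usual conditions. Write $\overline X_t=\sup_{s\leq t}X_s$ and $\underline X_t=\inf_{s\leq t}X_s$. We suppose that $X_t\to-\infty$ a.s., so that the ultimate supremum $M:=\overline X_\infty$ is finite, and we study the optimal prediction problem
\begin{equation}\label{eq_main}
\inf_\tau\E\left[\varphi(M-X_\tau)\right].
\end{equation}
Here $\tau$ ranges over the $[0,\infty]$ valued $\mathbf F$-stopping times. The penalty $\varphi:[0,\infty)\to[0,\infty)$ is continuous, has a limit $\varphi(\infty)\in[0,\infty]$ and satisfies $\E[\varphi(M)]<\infty$. If $\varphi$ is smallest at $b$, then the aim is to stop at distance $b$ from the ultimate supremum.

Carvajal Pinto and van Schaik \cite{CS} solved \eqref{eq_main} for $\varphi(x)=(x-b)^2$ and spectrally negative $X$, under two further conditions:
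\begin{enumerate}
\item[(A1)] $\E[e^{z_0X_1}]<\infty$ for some $z_0<0$;
\item[(A2)] $X$ has unbounded variation or an atomless L\'evy measure.
\end{enumerate}
They showed that one should stop at once if $b$ is at most a critical value, and otherwise stop when the drawdown $\overline X-X$ first reaches a level $a^*\in(0,b]$. They conjectured that a finite mean is enough in place of (A1), and that only the first case occurs when the variance is infinite.

We solve \eqref{eq_main} for every L\'evy process drifting to $-\infty$ and every convex penalty (Theorem \ref{thm_main}). We construct a stochastically increasing family $(\rho_a)_{a\geq0}$ of probability measures which depends only on $X$. The optimal level is the point at which $a\mapsto\int\varphi'\d\rho_a$ changes sign. For squared error this says that $\rho_{a^*}$ has mean $b$, and the conjecture of \cite{CS} follows, with (A2) and the finite mean removed as well (Corollary \ref{cor_sn}). We then determine which unimodal penalties of subexponential growth have a solution of this form for every spectrally negative process (Theorem \ref{thm_conv}). As a consequence, if the target distance is allowed to vary then convexity is also necessary (Corollary \ref{cor_iff}).

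The extra generality matters in the applications proposed in \cite{CS}. Most L\'evy models of log-prices have jumps of both signs, heavy tailed insurance claims violate (A1), and missing the target on one side is often more costly than missing it on the other.

Prediction of the supremum over a finite horizon was studied for Brownian motion in \cite{GPS,DP} and for stable processes without negative jumps in \cite{BDP}. Conditions under which the solution is trivial are given in \cite{Allaart}. The time of the ultimate supremum of a general L\'evy process is predicted in \cite{BS}. Recently Mijatovi\'c, Pistorius and Mata \cite{MPM} treated exponential penalties over an independent exponential horizon, again for spectrally negative processes.

The proof in \cite{CS} uses scale functions, and also the fact that for squared error the generator applied to the payoff is a monotone function. Neither is available here. Even for Brownian motion with drift, that function can change sign many times when $\varphi$ is merely convex. Instead we represent the payoff by an integral of a function of the maximal drawdown. Verification through a running maximum is a known method, see \cite{CST}. The undiscounted version closest to ours is due to Christensen and Sohr \cite{ChSo}, who build on the solution by Woodroofe, Lerche and Keener \cite{WLK} of the convex stopping problem for an unreflected random walk. In \cite{ChSo} the representation and its monotonicity are hypotheses for a general Markov process, and the representation is constructed for unreflected L\'evy processes. Our main step is to construct it for the drawdown and to prove that it is monotone for every convex $\varphi$. We do so by comparison with the process reflected at two barriers, for which see \cite{AAGP,KLRS}.

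We now fix some notation. Let $\Pi$ be the L\'evy measure of $X$. For $A\subseteq(0,\infty)$ put $\nu(A)=\Pi(-A)$, and let
\[ \onu(z)=\nu((z,\infty)),\qquad F(z)=\P(M\leq z). \]
Note that $F(z)>0$ for $z>0$, since otherwise the strong Markov property would give $M=\infty$. If $\E[X_1^-]<\infty$, or equivalently $\int_{(1,\infty)}s\,\nu(\mathrm ds)<\infty$, then $X_1$ is integrable and $\mu:=-\E[X_1]$ is strictly positive. Otherwise we set $\mu=\infty$. For $y\geq0$ the drawdown started from $y$ and its running maximum are
\[ Y^y_t=(y\vee\overline X_t)-X_t,\qquad \oY^y_t=\sup_{s\leq t}Y^y_s, \]
with $Y^y_\infty=\infty$. The passage times of the drawdown are
\[ \tau^y_a=\inf\{t\geq0\,|\,Y^y_t\geq a\},\qquad\sigma^y_a=\inf\{t\geq0\,|\,Y^y_t>a\}. \]

We call $X$ spectrally negative if it has no positive jumps and its paths are not monotone. In that case $\psi(\theta)=\log\E[e^{\theta X_1}]$ has a unique root $\Phi>0$, it is non-positive on $[0,\Phi]$, and $F(z)=1-e^{-\Phi z}$. The scale function $W$ vanishes on $(-\infty,0)$, and on $[0,\infty)$ it is the continuous increasing function with Laplace transform $1/\psi$. Its Stieltjes measure $W(\mathrm dz)$ has mass $W(0)$ at $0$. See \cite[Chapter 8]{Kyp} for these facts.

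Section \ref{sec_main} states and discusses the results, Section \ref{sec_proofs} proves them, and Section \ref{sec_exam} works out examples with two-sided jumps and with infinite variance.

\section{Main results and discussion}\label{sec_main}

We begin with the standard reduction to a stopping problem for the drawdown, as in \cite{CS}.

\begin{lemma}\label{lem_red}
Let $H(y)=\E[\varphi(y\vee M)]$ for $y\in[0,\infty]$. For every $y\geq0$ and every stopping time $\tau$ we have $\E[\varphi((y\vee M)-X_\tau)]=\E[H(Y^y_\tau)]$. Thus \eqref{eq_main} equals $V(0)$, where
\begin{equation}\label{def_V}
V(y)=\inf_\tau\E[H(Y^y_\tau)].
\end{equation}
If $\varphi$ is locally absolutely continuous then
\begin{equation}\label{eq_H}
H(y)=H(0)+\int_0^y\varphi'(z)F(z)\d z.
\end{equation}
\end{lemma}

\begin{proof}
On $\{\tau<\infty\}$ the variable
\begin{equation}\label{eq_post}
M^{(\tau)}:=\sup_{s\geq0}(X_{\tau+s}-X_\tau)
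\end{equation}
is independent of $\mathcal F_\tau$ and has the law of $M$, and $(y\vee M)-X_\tau=Y^y_\tau\vee M^{(\tau)}$. On $\{\tau=\infty\}$ both payoffs are $\varphi(\infty)$. For \eqref{eq_H}, take expectations in $\varphi(y\vee M)-\varphi(M)=\int_0^y\varphi'(z)\mathbf 1_{\{M\leq z\}}\d z$.
\end{proof}

For $a\geq0$ let $\pi_a$ be the law of
\begin{equation}\label{def_zeta}
\zeta_a=\inf_{t\geq0}\max\{a-X_t,\,-\underline X_t\}\in[0,a].
\end{equation}
The map $a\mapsto\zeta_a$ is non-decreasing and $1$-Lipschitz. For all but countably many $x\in(0,a)$,
\[ \pi_a([0,x])=\P\big(X\text{ first leaves }[-x,a-x]\text{ at the top}\big), \]
because the event on the right lies between $\{\zeta_a<x\}$ and $\{\zeta_a\leq x\}$. This is the stationary law of $-X$ reflected at $0$ and $a$, see \cite{AAGP}. For spectrally negative $X$ and $a>0$, the two-sided exit formula \cite[Theorem 8.1]{Kyp} gives
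\begin{equation}\label{eq_piW}
\pi_a(\mathrm dx)=W(\mathrm dx)/W(a)\quad\text{on }[0,a].
\end{equation}
When $\mu<\infty$ we define
\begin{equation}\label{def_rho}
\rho_a(\mathrm dz)=\frac1\mu F(z)\,\E[\onu(z-\zeta_a)]\d z\quad\text{on }(a,\infty),\qquad\rho_a(\{a\})=1-\rho_a((a,\infty)).
\end{equation}

\begin{lemma}\label{lem_rho}
Suppose that $\mu<\infty$ and $\E[M]<\infty$. Then $\rho_a$ is a probability measure on $[a,\infty)$. For each $c\geq0$ the function $a\mapsto\rho_a((c,\infty))$ is non-decreasing and left continuous, and it is continuous except possibly at $c$.
\end{lemma}

Now let $\varphi$ be convex. If it is non-increasing then $\tau=\infty$ is obviously optimal. Otherwise $\varphi$ grows at least linearly, so that $\E[M]<\infty$. We write $\varphi'$ for the left derivative, with $\varphi'(0):=\varphi'(0+)\geq-\infty$, and put
\begin{equation}\label{def_G}
G(a)=\int_{[a,\infty)}\varphi'(z)\,\rho_a(\mathrm dz),\qquad a\geq0.
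\end{equation}
We set $G(a)=+\infty$ if the positive part of this integral diverges, and also if $\mu=\infty$.

\begin{theorem}\label{thm_main}
Let $X$ be any L\'evy process drifting to $-\infty$. Let $\varphi$ be convex with $\varphi(\infty)=\infty$ and $\E[\varphi(M)]<\infty$, and let $b$ be its largest minimiser. Then $G$ is non-decreasing, and \eqref{def_V} is solved as follows.
\begin{enumerate}[label=(\roman*)]
\item If $G(0)\geq0$, then $\tau=0$ is optimal for every $y\geq0$, and $V=H$.
\item If $G(0)<0$, then $\{a\,|\,G(a)\leq0\}=[0,a^*]$ for some $a^*\in[0,b]$. For every $y\geq0$ the stopping time $\sigma^y_{a^*}$ is optimal, and
\begin{equation}\label{eq_value}
V(y)=H(y)+\mu\,\E\left[\int_0^{\sigma^y_{a^*}}G(\oY^y_t)\d t\right].
\end{equation}
If $G(a^*)=0$ then $\tau^y_{a^*}$ is optimal too.
\end{enumerate}
\end{theorem}

The proofs of Lemma \ref{lem_rho}, Theorem \ref{thm_main} and the results below are in Section \ref{sec_proofs}. The condition $\E[\varphi(M)]<\infty$ excludes nothing of interest, since without it every stopping time has infinite cost. Random walks are covered by running them at the jump times of a Poisson process.

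Since $\zeta_0=0$, deciding between (i) and (ii) requires only $\mu$, $\nu$ and the law of $M$. If there are no negative jumps then $\rho_a=\delta_a$ and $G=\varphi'$, so one waits until the drawdown reaches $b$. In general $G(a)$ is an average of the marginal penalty over $[a,\infty)$, and the weights account for the risk of overshooting. For squared error the result takes the following form.

\begin{corollary}\label{cor_quad}
Let $\varphi(x)=(x-b)^2$ with $b\geq0$, and suppose that $\E[M^2]<\infty$. Put
\[ b_0=\frac1\mu\int_0^\infty zF(z)\onu(z)\d z, \]
with $b_0=\infty$ if $\mu=\infty$. Then $b_0<\infty$ if and only if $\E[(X_1^-)^2]<\infty$, and $b_0=0$ if and only if $\nu=0$.
\begin{enumerate}[label=(\roman*)]
\item If $b\leq b_0$ then $\tau=0$ is optimal for every $y$.
\item If $b>b_0$ then there is a unique $a^*\in(0,b]$ such that $\rho_{a^*}$ has mean $b$, and $\tau^y_{a^*}$ is optimal for every $y$. The function $V$ is continuous and $\{V<H\}=[0,a^*)$. Moreover $a^*<b$ if and only if $\nu\neq0$, and
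\[ \lim_{b\to\infty}(b-a^*)=\frac1\mu\int_0^\infty z\,\E[\onu(z+M)]\d z. \]
\end{enumerate}
\end{corollary}

The next corollary contains the main theorem of \cite{CS}, without (A1) and (A2), and the conjecture made there.

\begin{corollary}\label{cor_sn}
Let $X$ be spectrally negative and $\varphi(x)=(x-b)^2$. If $\E[X_1^2]=\infty$ then $\tau=0$ is optimal for all $b$ and $y$. If $\E[X_1^2]<\infty$ then
\[ b_0=\frac{\psi'(\Phi)/\Phi-\psi''(0+)/2}{\psi'(0+)}. \]
For $b>b_0$, the level $a^*$ is the unique root in $(0,\infty)$ of $a\mapsto\int_{[0,a]}h(z)\,W(\mathrm dz)$, where
\[ h(z)=\psi''(0+)+2\psi'(0+)(b-z)-\frac{2\psi'(\Phi)}{\Phi}e^{-\Phi z}, \]
and $V(y)=H(y)-\int_y^{a^*}W(z-y)h(z)\d z$ for $y\in[0,a^*)$.
\end{corollary}

We turn to the question of how far convexity can be relaxed. Say that \eqref{def_V} has a \emph{threshold solution} if, for some $a\in[0,\infty]$, either $\tau^y_a$ is optimal for all $y$ or $\sigma^y_a$ is optimal for all $y$. This includes immediate stopping, as $\tau^y_0=0$. Call a continuous non-negative function $f$ \emph{unimodal about $b$} if it is non-increasing to the left of $b$, non-decreasing to the right of $b$, and $f(x)>f(b)$ for $x>b$. Say that $f$ has \emph{subexponential growth} if $f(x)=O(e^{\eps x})$ as $x\to+\infty$ for every $\eps>0$.

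\begin{theorem}\label{thm_conv}
Let $\varphi$ be unimodal about $b\geq0$ and of subexponential growth. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item Problem \eqref{def_V} has a threshold solution for every spectrally negative L\'evy process drifting to $-\infty$.
\item The function $\varphi$ is convex on $[0,b]$, and $u\mapsto\varphi(e^u)$ is convex on $(\log b,\infty)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor_iff}
Let $\ell:\R\to[0,\infty)$ be unimodal about $0$ and of subexponential growth. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item Problem \eqref{def_V} with $\varphi(x)=\ell(x-b)$ has a threshold solution for every $b\geq0$ and every L\'evy process drifting to $-\infty$ with $\E[\varphi(M)]<\infty$.
\item The function $\ell$ is convex.
\end{enumerate}
\end{corollary}

For instance, given $b>0$ and $p>0$, the penalty $|x-b|^p$ has a threshold solution for all processes exactly when $p\geq1$.

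\begin{remark}
The growth condition is needed only for the implications (a)$\Rightarrow$(b), apart from ensuring $\E[\varphi(M)]<\infty$ in Theorem \ref{thm_conv}. We make no claim of necessity for faster growth. Nor do we have an analogue of Theorem \ref{thm_conv} for a single fixed $b$ and processes with jumps of both signs.
\end{remark}

\section{Remaining proofs}\label{sec_proofs}

We drop the superscript $y$ when it is fixed, and write $\pi_a(k)=\int k\d\pi_a$. A finite stopping time $\tau$ is a \emph{record time} if $Y_\tau=\oY_\tau$ a.s. The times $0$, $\tau_a$ and $\sigma_a$ are record times, and so is the minimum of two record times. We will often use that
\begin{equation}\label{eq_sigma}
\oY_t\leq a\ \text{ for }t<\sigma_a,\qquad\oY_t>a\ \text{ for }t>\sigma_a.
\end{equation}
Also $\E[\sigma_a]<\infty$. Indeed, if $\P(X_{t_0}<-a)\geq1/2$ then $\P(\sigma_a>nt_0)\leq2^{-n}$.

The first lemma collects what we need about reflection at two barriers. These facts are standard, but the proof is short.

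\begin{lemma}\label{lem_Z}
Let $a\geq0$. There are adapted c\`adl\`ag processes $Z^{a,x}$, $x\in[0,a]$, with values in $[0,a]$ and the following properties.
\begin{enumerate}[label=(\roman*)]
\item We have $Z^{a,x}\leq Y^x$, and $Z^{a,x}_t=Y^x_t\wedge a$ for $t\leq\sigma^x_a$.
\item For every continuous non-decreasing $k$ there is a bounded non-decreasing function $u_a$ on $[0,a]$ such that, for all $x\in[0,a]$ and all integrable stopping times $S\leq T$,
\[ \E\left[\int_S^Tk(Z^{a,x}_t)\d t\right]=\pi_a(k)\,\E[T-S]+\E\left[u_a(Z^{a,x}_S)-u_a(Z^{a,x}_T)\right]. \]
\end{enumerate}
\end{lemma}

\begin{proof}
The case $a=0$ is trivial, so let $a>0$. For $s\leq t$ and $x\geq0$ put
\[ R_{s,t}(x)=\max\Big\{x+X_s,\ \sup_{s\leq r\leq t}X_r\Big\}-X_t. \]
These maps are non-decreasing and $1$-Lipschitz. They satisfy $R_{r,t}\circ R_{s,r}=R_{s,t}$ and $R_{0,t}(x)=Y^x_t$. Define
\[ Z^{a,x}_t=R_{0,t}(x)\wedge\inf_{0\leq s\leq t}R_{s,t}(a)=Y^x_t-\sup_{0\leq s\leq t}\Big[(Y^x_s-a)^+\wedge\inf_{s\leq r\leq t}Y^x_r\Big]. \]
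The last expression is the formula of \cite{KLRS} for the Skorokhod map on $[0,a]$, and it is c\`adl\`ag by \cite[Proposition 1.3]{KLRS}. We have $R_{t,t}(a)=a$, and $R_{s,t}(a)\geq Y^x_t$ whenever $Y^x_s\leq a$. This gives (i).

Since $R_{r,t}$ commutes with infima,
\[ Z^{a,x}_t=R_{r,t}(Z^{a,x}_r)\wedge\inf_{r\leq s\leq t}R_{s,t}(a)\qquad\text{for }r\leq t. \]
So $Z^{a,x}$ is a time homogeneous $\mathbf F$-Markov process, and two of these processes stay together once they meet. Also $Z^{a,x}_t$ is continuous and non-decreasing in $x$. By (i), $Z^{a,0}$ equals $a$ at time $\sigma^0_a$, so all the processes coincide from that time on.

By time reversal of $X$ on $[0,t]$, the variable $Z^{a,a}_t=\inf_{s\leq t}R_{s,t}(a)$ has the law of $\inf_{s\leq t}\max\{a-X_s,-\underline X_s\}$. This decreases to $\zeta_a$ as $t\to\infty$. The transition operators preserve continuity, so the limit law $\pi_a$ is invariant. Comparing with the process started from $\pi_a$ gives
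\[ \big|\E[k(Z^{a,x}_t)]-\pi_a(k)\big|\leq(k(a)-k(0))\,\P(\sigma^0_a>t). \]
Therefore
\[ u_a(x)=\int_0^\infty\big(\E[k(Z^{a,x}_t)]-\pi_a(k)\big)\d t \]
is bounded, continuous and non-decreasing. By the Markov property, $u_a(Z^{a,x}_t)+\int_0^t(k(Z^{a,x}_s)-\pi_a(k))\d s$ is a martingale. It is bounded by a constant times $1+t$, so optional sampling at integrable times gives (ii).
\end{proof}

The next lemma is the key step. It says that in time integrals up to a record time, $Y_t$ may be treated as if its conditional law given $\oY_t$ were $\pi_{\oY_t}$.

\begin{lemma}\label{lem_occ}
Let $k:[0,\infty)\to[0,\infty]$ be non-decreasing and left continuous. For every $y\geq0$ and every integrable stopping time $\tau$,
\[ \E\left[\int_0^\tau k(Y_t)\d t\right]\geq\E\left[\int_0^\tau\pi_{\oY_t}(k)\d t\right], \]
with equality if $\tau$ is a record time.
\end{lemma}

\begin{proof}
The functions $x\mapsto j\wedge\inf_{z\geq0}\{k(z)+j(x-z)^+\}$ increase to $k$ as $j\to\infty$. By monotone convergence we may therefore assume that $k$ is bounded and Lipschitz, with constant $L$ say. Then $a\mapsto\pi_a(k)=\E[k(\zeta_a)]$ is also $L$-Lipschitz.

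Fix $\eps>0$ and put $a_n=y+n\eps$ and $Z^n=Z^{a_n,y}$. Let $T_0=0$ and $T_n=\tau\wedge\sigma_{a_n}$ for $n\geq1$. Then $T_n\uparrow\tau$, and $a_n\leq\oY_t\leq a_{n+1}$ for $T_n<t<T_{n+1}$.

On $\{T_n<T_{n+1}\}$ we have $Z^n_{T_n}=a_n$ by Lemma \ref{lem_Z}(i). Hence $Z^n_{T_n}\geq Z^n_{T_{n+1}}$ in all cases, and Lemma \ref{lem_Z} gives
\[ \E\left[\int_{T_n}^{T_{n+1}}k(Y_t)\d t\right]\geq\E\left[\int_{T_n}^{T_{n+1}}k(Z^n_t)\d t\right]\geq\pi_{a_n}(k)\,\E[T_{n+1}-T_n]. \]
Summing over $n$ proves the inequality up to an error of at most $L\eps\E[\tau]$.

If $\tau$ is a record time then so is each $T_n$, and thus $Y_{T_n}\leq Y_{T_{n+1}}$. We have $Z^{n+1}=Y\wedge a_{n+1}$ on $[0,T_{n+1}]$, so $Z^{n+1}_{T_n}\leq Z^{n+1}_{T_{n+1}}$. Moreover $Z^{n+1}=Y$ on $[0,T_{n+1})$. Therefore
\[ \E\left[\int_{T_n}^{T_{n+1}}k(Y_t)\d t\right]=\E\left[\int_{T_n}^{T_{n+1}}k(Z^{n+1}_t)\d t\right]\leq\pi_{a_{n+1}}(k)\,\E[T_{n+1}-T_n]. \]
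Summing gives the reverse inequality with the same error. Let $\eps\downarrow0$.
\end{proof}

For a continuous non-decreasing $f:[0,\infty)\to[0,\infty)$ put
\[ \J f(a)=\E\left[\int_{(0,\infty)}f(\zeta_a+s)\,\nu(\mathrm ds)\right]\in[0,\infty]. \]
This function is non-decreasing, and it is left continuous by monotone convergence. If $\mu<\infty$ and $f(x)=\int_c^{x\vee c}w(z)F(z)\d z$ with $w\geq0$, then Fubini's theorem and \eqref{def_rho} give
\begin{equation}\label{eq_Jrho}
\J f(a)=\mu\int_{(c,\infty)}w\d\rho_a\qquad\text{for }a\leq c.
\end{equation}

\begin{lemma}\label{lem_jump}
Let $f$ be continuous, non-decreasing and zero on $[0,c]$. For $y\leq c$ and every stopping time $\tau\leq\sigma_c$,
\[ \E[f(Y_\tau)]\geq\E\left[\int_0^\tau\J f(\oY_t)\d t\right], \]
with equality if $\tau$ is a record time.
\end{lemma}

\begin{proof}
At a negative jump of $X$ we have $Y_t=Y_{t-}+|\Delta X_t|$. Further $f(Y_t)=0$ for $t<\tau$, and $f(Y_\tau)>0$ only if $Y$ jumps over $c$ at time $\tau$. Hence
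\[ f(Y_\tau)=\sum_{0<t\leq\tau}f(Y_{t-}+|\Delta X_t|)\,\mathbf 1_{\{\Delta X_t<0\}}. \]
By the compensation formula, $\E[f(Y_\tau)]=\E[\int_0^\tau k(Y_t)\d t]$ with $k(x)=\int f(x+s)\,\nu(\mathrm ds)$. This $k$ is non-decreasing and left continuous, and $\pi_a(k)=\J f(a)$. Apply Lemma \ref{lem_occ}.
\end{proof}

Up to an additive constant, the payoff that corresponds to the penalty $(x-c)^+$ is
\[ K_c(x)=\int_c^{x\vee c}F(z)\d z=K_0(x)-K_0(x\wedge c). \]
Suppose that $\mu<\infty$ and $\E[M]<\infty$. Lemma \ref{lem_red} with $\varphi(x)=x$ and Wald's identity then show that
\begin{equation}\label{eq_wald}
\E[K_0(Y_\tau)]=K_0(y)+\mu\E[\tau]\qquad\text{for every integrable stopping time }\tau.
\end{equation}
In particular $K_0(Y_t)-\mu t$ is a martingale.

\begin{proof}[Proof of Lemma \ref{lem_rho}]
Let $a<c$, and take $y=a$ and $\tau=\sigma^a_c$. Then $0<\E[\tau]<\infty$ and $Y_\tau\geq c$. By Lemma \ref{lem_jump} and \eqref{eq_wald},
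\[ \J K_c(a)\,\E[\tau]\leq\E[K_c(Y_\tau)]\leq\E[K_0(Y_\tau)]-K_0(a)=\mu\E[\tau]. \]
So $\rho_a((c,\infty))\leq1$ by \eqref{eq_Jrho}, and letting $c\downarrow a$ shows that $\rho_a$ is a probability measure. Now $\rho_a((c,\infty))$ equals $\J K_c(a)/\mu\leq1$ for $a\leq c$, and equals $1$ for $a>c$. It is thus non-decreasing and left continuous in $a$. Finally, $\J K_c$ is continuous on $[0,c]$ by dominated convergence.
\end{proof}

\begin{lemma}\label{lem_K}
Suppose that $\mu<\infty$ and $\E[M]<\infty$. For all $c,y\geq0$ and every integrable stopping time $\tau$,
\[ \E[K_c(Y_\tau)]\geq K_c(y)+\mu\,\E\left[\int_0^\tau\rho_{\oY_t}((c,\infty))\d t\right], \]
with equality if $\tau$ is a record time.
\end{lemma}

\begin{proof}
Let $S=\tau\wedge\sigma_c$. The claim holds with $S$ in place of $\tau$. For $y>c$ this is because $S=0$, and for $y\leq c$ it follows from Lemma \ref{lem_jump}, \eqref{eq_sigma} and \eqref{eq_Jrho}. On $\{S<\tau\}$ we have $Y_S\geq c$, so
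\[ K_c(Y_\tau)-K_c(Y_S)\geq K_0(Y_\tau)-K_0(Y_S). \]
If $\tau$ is a record time then also $Y_\tau\geq c$ on that event, and equality holds. By \eqref{eq_wald} the right hand side has mean $\mu\E[\tau-S]$. This finishes the proof, since $\rho_{\oY_t}((c,\infty))=1$ for $t>\sigma_c$.
\end{proof}

In the next two lemmas $\varphi$ is locally absolutely continuous, unimodal about $b$ and convex on $[0,b]$. We write $H=H(b)+H_-+H_+$, where
\[ H_-(x)=-\int_{x\wedge b}^b\varphi'(z)F(z)\d z\geq0,\qquad H_+(x)=\int_b^{x\vee b}\varphi'(z)F(z)\d z\geq0. \]
We first solve the problem in which stopping is compulsory at $\sigma_b$.

\begin{lemma}\label{lem_restr}
Let $b>0$. Suppose that $\mu$ and $\E[M]$ are finite, or that $X$ is spectrally negative. Then there are left continuous functions $g_\pm:[0,b]\to[0,\infty]$, with $g_+$ non-decreasing and $g_-$ non-increasing, such that for all $y\leq b$ and all stopping times $\tau\leq\sigma_b$,
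\begin{equation}\label{eq_rep}
\E[H(Y_\tau)]\geq H(b)+\E\left[\int_0^\tau g_+(\oY_t)\d t+\int_\tau^{\sigma_b}g_-(\oY_t)\d t\right],
\end{equation}
with equality if $\tau$ is a record time. If $\mu<\infty$ then $g_\pm(a)=\mu\int(\varphi')^\pm\d\rho_a$.

If $g_+(0)\geq g_-(0)$, then $\tau=0$ is optimal among the stopping times $\tau\leq\sigma_b$. Otherwise $\sigma_{a^*}$ is optimal among them, where $a^*=\max\{a\leq b\,|\,g_+(a)\leq g_-(a)\}$, and so is $\tau_{a^*}$ if $g_+(a^*)=g_-(a^*)$.
\end{lemma}

\begin{proof}
Put $g_+=\J H_+$. Lemma \ref{lem_jump} compares $\E[H_+(Y_\tau)]$ with the first integral in \eqref{eq_rep}, and \eqref{eq_Jrho} identifies $g_+$ when $\mu<\infty$. To prove \eqref{eq_rep} it remains to find $g_-$ such that
\begin{equation}\label{eq_minus}
\E[H_-(Y_\tau)]\geq\E\left[\int_\tau^{\sigma_b}g_-(\oY_t)\d t\right],
\end{equation}
with equality for record times.

Suppose first that $\mu<\infty$. By convexity there is a measure $\lambda$ on $(0,b]$ with $-\varphi'(z)=\lambda([z,b])$ for $z\in[0,b]$. Then $H_-=\int D_c\,\lambda(\mathrm dc)$, where
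\[ D_c(x)=\int_{x\wedge c}^cF(z)\d z=K_c(x)-K_0(x)+K_0(c). \]
Lemma \ref{lem_K} and \eqref{eq_wald} give
\[ \E[D_c(Y_\tau)]\geq D_c(y)-\mu\,\E\left[\int_0^\tau\rho_{\oY_t}([0,c])\d t\right], \]
with equality for record times. For the record time $\sigma_b$ the left hand side is zero, as $c\leq b$. Subtract that identity and integrate against $\lambda$. This gives \eqref{eq_minus} with
\[ g_-(a)=\mu\int\rho_a([0,c])\,\lambda(\mathrm dc)=\mu\int(\varphi')^-\d\rho_a. \]
For $a>0$ we have $g_-(a)\leq\mu|\varphi'(a)|<\infty$. So $g_-$ is non-increasing and left continuous by Lemma \ref{lem_rho} and dominated convergence.

Next let $X$ be spectrally negative with $\mu=\infty$. Define $L>b+1$ by
\[ e^{-\Phi L}\,\onu(b+1)=\int_{(b+1,\infty)}e^{-\Phi s}\,\nu(\mathrm ds), \]
and replace each jump of $X$ below $-(b+1)$ by a jump equal to $-L$. The result is a spectrally negative $\mathbf F$-L\'evy process with finite mean and the same $\Phi$, hence the same $H_-$. Its drawdown agrees with $Y$ before $\sigma_b$ and passes $b$ at the same time. Neither side of \eqref{eq_minus} is affected by the change, and the record times $\tau\leq\sigma_b$ are the same. So we may use the function $g_-$ of the modified process.

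For the last assertions, note that the right hand side of \eqref{eq_rep} is at least
\[ H(b)+\E\left[\int_0^{\sigma_b}(g_+\wedge g_-)(\oY_t)\d t\right]. \]
The maximum defining $a^*$ exists by left continuity. Each stopping time named in the statement is a record time, and by monotonicity of $g_\pm$ we have $g_+(\oY_t)\leq g_-(\oY_t)$ before it and $g_+(\oY_t)\geq g_-(\oY_t)$ after it. So it attains this lower bound.
\end{proof}

Next we show that nothing is gained by waiting beyond $\sigma_b$.

\begin{lemma}\label{lem_sub}
Suppose that one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $\mu$ and $\E[M]$ are finite, and $\varphi$ is convex on $[b,\infty)$;
\item $X$ is spectrally negative, and $u\mapsto\varphi(e^u)$ is convex on $(\log b,\infty)$.
\end{enumerate}
Then $\E[H(Y_{\tau\wedge\sigma_b})]\leq\E[H(Y_\tau)]$ for every $y\geq0$ and every stopping time $\tau$. If $y>b$ or $b=0$ then $\tau=0$ is optimal in \eqref{def_V}.
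\end{lemma}

\begin{proof}
In case (i) let $\Lambda=K_0$. In case (ii) let
\[ \Lambda(x)=\int_0^x\frac{F(z)}z\d z=\int_0^\Phi\frac{1-e^{-\theta x}}\theta\d\theta. \]
In both cases $\Lambda$ is increasing, Lipschitz and unbounded, and $\Lambda(Y)$ is a submartingale. In case (i) the last claim follows from \eqref{eq_wald}. In case (ii), for $\theta\in[0,\Phi]$ the process $e^{-\theta Y_t}=e^{\theta X_t}e^{-\theta(y\vee\overline X_t)}$ is a positive supermartingale multiplied by a positive non-increasing adapted process, so it is a supermartingale. It follows in both cases that $f_c(Y)$ is a submartingale, where $f_c=(\Lambda-\Lambda(c))^+$.

We claim that
\begin{equation}\label{eq_os}
\E[f_c(Y_S)]\leq\E[f_c(Y_T)]\qquad\text{for all stopping times }S\leq T\leq\infty.
\end{equation}
We may assume that the right hand side is finite, and then $T<\infty$ a.s. On $\{T>n\}$ we have $Y_n\leq Y_T+M^{(n)}$, where $M^{(n)}$ is given by \eqref{eq_post} and is independent of $\mathcal F_n$. If $L$ is the Lipschitz constant of $\Lambda$, it follows that
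\[ \E[f_c(Y_{S\wedge n})]\leq\E[f_c(Y_{T\wedge n})]\leq\E[f_c(Y_T)]+L\,\E[M]\,\P(T>n). \]
Fatou's lemma now gives \eqref{eq_os}.

On $(b,\infty)$, the function $\varphi'(z)$ in case (i), or $z\varphi'(z)$ in case (ii), is non-negative, non-decreasing and left continuous. So it equals $\lambda([b,z))$ for some measure $\lambda$, and $H_+=\int f_c\,\lambda(\mathrm dc)$. Hence \eqref{eq_os} holds with $H_+$ in place of $f_c$. Further $H_-(Y_{\tau\wedge\sigma_b})\leq H_-(Y_\tau)$, because $H_-(Y_{\sigma_b})=0$. This proves the first assertion. If $y>b$ then $\sigma_b=0$. If $b=0$ then $H_-=0$, and we take $S=0$ in \eqref{eq_os}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Recall that $\varphi$ grows at least linearly and that $\E[M]<\infty$.

Suppose first that $\mu=\infty$, and let $\P(\tau>0)>0$. Let $T$ be the time of the first jump of $X$ below $-1$. By the compensation formula,
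\[ \E\left[|\Delta X_T|\mathbf 1_{\{T\leq\tau\}}\right]=\E[\tau\wedge T]\int_{(1,\infty)}s\,\nu(\mathrm ds)=\infty. \]
On $\{T\leq\tau\}$ we have $M-X_\tau\geq|\Delta X_T|-M^{(T)}$, and $M^{(T)}$ is integrable. So $\E[M-X_\tau]=\infty$, and by Lemma \ref{lem_red} the cost of $\tau$ is infinite. Thus $\tau=0$ is optimal.

Now let $\mu<\infty$. Since $\varphi'$ is non-decreasing, so is $G$, by Lemma \ref{lem_rho}. Also $G\geq\varphi'$, so $G>0$ on $(b,\infty)$. If $b=0$ then $G\geq0$, and Lemma \ref{lem_sub} gives (i). If $b>0$ then $\mu G=g_+-g_-$ on $[0,b]$, with $\infty-\infty=\infty$, and all the optimality claims follow from Lemmas \ref{lem_restr} and \ref{lem_sub}.

Formula \eqref{eq_value} is trivial for $y>b$. For $y\leq b$, subtract the equality \eqref{eq_rep} for $\tau=0$ from the one for $\tau=\sigma_{a^*}$. All terms are finite because $V(y)\leq H(y)<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_quad}]
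The statements about $b_0$ hold because $\int_0^1z\onu(z)\d z<\infty$, $F>0$ on $(0,\infty)$ and $F(\infty)=1$. If $\mu=\infty$ there is nothing more to prove. Otherwise let $m(a)$ be the mean of $\rho_a$. Then $G=2(m-b)$ and $m(0)=b_0$, which gives (i).

Suppose that $b_0<\infty$. By \eqref{def_rho},
\begin{equation}\label{eq_m}
m(a)-a=\frac1\mu\int_0^\infty zF(a+z)\,\E[\onu(z+a-\zeta_a)]\d z\leq\frac1\mu\int_0^\infty z\onu(z)\d z<\infty.
\end{equation}
Since $m(a)=\int_0^\infty\rho_a((c,\infty))\d c$, Lemma \ref{lem_rho} and dominated convergence show that $m$ is continuous. The same formula gives
\[ m(a')-m(a)\geq\int_a^{a'}\rho_a([a,c])\d c\qquad\text{for }a<a'. \]
The integrand is strictly positive. Indeed, the density in \eqref{def_rho} is $F$ times a non-increasing function, so if it vanishes a.e.\ on $(a,c)$ then $\rho_a=\delta_a$. Thus $m$ is strictly increasing. As $m(b)\geq b$, for $b>b_0$ the equation $m(a)=b$ has a unique root $a^*$, which lies in $(0,b]$.

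By Theorem \ref{thm_main}, $\tau^y_{a^*}$ is optimal and
\[ V(y)=H(y)-2\mu\,\E\left[\int_0^\infty\big(b-m(\oY^y_t)\big)^+\d t\right]. \]
The integrand is continuous in $y$ and at most $b\mathbf 1_{\{t\leq\sigma^0_b\}}$. Hence $V$ is continuous, and $V(y)<H(y)$ exactly when $y<a^*$.

Finally, $a-\zeta_a=\sup_t\min\{X_t,a+\underline X_t\}$ increases to $M$ as $a\to\infty$. In particular $a-\zeta_a\leq M$, and since $F>0$ on $(0,\infty)$, \eqref{eq_m} shows that $m(a)>a$ if and only if $\nu\neq0$. As $b\to\infty$ we have $a^*\to\infty$, and the limit of $b-a^*=m(a^*)-a^*$ follows from \eqref{eq_m} by dominated convergence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_sn}]
If $\E[X_1^2]=\infty$ then $b_0=\infty$. So let $\E[X_1^2]<\infty$. Here
\[ H(z)=(z-b)^2+\frac2\Phi e^{-\Phi z}\Big(z-b+\frac1\Phi\Big). \]
Let $\mathcal A$ be the generator of $-X$. Differentiating $\mathcal Ae^{-\theta z}=\psi(\theta)e^{-\theta z}$ in $\theta$ at $0+$ and at $\Phi$ gives $\mathcal AH=h$, as computed in \cite{CS}. We have $Y=y-X+(\overline X-y)^+$, where the last term is continuous and increases only when $Y=0$. Since $H'(0)=0$ and $H''$ is bounded, It\^o's formula shows that $H(Y_t)-\int_0^th(Y_s)\d s$ is a local martingale. It is a martingale because $\E[\sup_{s\leq t}X_s^2]<\infty$. Stop it at $\sigma_a\wedge t$ and let $t\to\infty$, using monotone convergence on $\{\sigma_a\leq t\}$ and the bound $Y\leq a$ before $\sigma_a$. This gives
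\begin{equation}\label{eq_dynkin}
\E[H(Y_{\sigma_a})]-H(y)=\E\left[\int_0^{\sigma_a}h(Y_t)\d t\right].
\end{equation}

Let $y<a\leq b$. By \eqref{eq_rep} the left hand side equals $\mu\E[\int_0^{\sigma_a}G(\oY_t)\d t]$. Since $h$ is increasing, Lemma \ref{lem_occ} applies to $h-h(0)$, so the right hand side equals $\E[\int_0^{\sigma_a}\pi_{\oY_t}(h)\d t]$. Divide by $\E[\sigma_a]$ and let $a\downarrow y$. By continuity,
\[ 2\mu(m(y)-b)=\pi_y(h)\qquad\text{for }y<b. \]
Both sides depend on $b$ only through the term $-2\mu b$, so this identity holds for all $y$ and $b$. Taking $y=0$ gives $b_0$, and \eqref{eq_piW} gives the equation for $a^*$.

By a result of Pistorius \cite{Pist} (see also \cite[Theorem 8.11]{Kyp}), for $a>0$ and $y,z\in[0,a]$,
\[ \int_0^\infty\P(Y_t\in\mathrm dz,\ t<\sigma_a)\d t=\frac{W(a-y)}{W'_+(a)}\,W(\mathrm dz)-W(z-y)\d z, \]
where $W'_+$ is the right derivative. Insert this in \eqref{eq_dynkin} with $a=a^*$. The first term integrates $h$ to zero, and the formula for $V$ follows.
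\end{proof}

It remains to prove the converse results.

\begin{proof}[Proof of Theorem \ref{thm_conv}]
Under (b) the function $\varphi$ is locally absolutely continuous, and (a) follows from Lemmas \ref{lem_restr} and \ref{lem_sub}.

Assume (a). For $x>b$ the difference
\[ H(x)-H(b)=\E\left[(\varphi(x)-\varphi(b\vee M))\mathbf 1_{\{M\leq x\}}\right] \]
is strictly positive and non-decreasing in $x$. Starting from $y=b$, it is therefore strictly suboptimal to wait for a level above $b$. So the level of any threshold solution is at most $b$.

\emph{Step 1: the interval $(b,\infty)$.} Take $X_t=B_t-\Phi t/2$, where $B$ is a standard Brownian motion and $\Phi>0$. Then $V=H$ on $(b,\infty)$. Let $b<y_1<y<y_2$. Stopping at once is no worse than stopping on exit from $(y_1,y_2)$, so
\[ H(y)\leq pH(y_2)+(1-p)H(y_1),\qquad p=\frac{e^{-\Phi y_1}-e^{-\Phi y}}{e^{-\Phi y_1}-e^{-\Phi y_2}}. \]
As $\Phi\downarrow0$ we have $p\to(y-y_1)/(y_2-y_1)$ and
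\[ \frac{H(x)-H(0)}\Phi=\int_0^x(\varphi(x)-\varphi(z))e^{-\Phi z}\d z\longrightarrow\Psi(x):=x\varphi(x)-\int_0^x\varphi(z)\d z. \]
Hence $\Psi$ is convex on $(b,\infty)$. It follows that $\varphi$ is locally Lipschitz and left differentiable there, and that $x\varphi'(x)=\Psi'(x)$ is non-decreasing. This says that $u\mapsto\varphi(e^u)$ is convex on $(\log b,\infty)$. That function is non-decreasing and not constant, so we also get $\varphi(\infty)=\infty$.

\emph{Step 2: the interval $[0,b]$.} The idea is that rare large jumps act like a linear term added to $\varphi$. Write $\varphi_\kappa(x)=\varphi(x)+\kappa x$, and suppose that $\varphi$ is not convex on $[0,b]$. Let $(y_1,y_3)$ be a maximal interval on which $\varphi$ exceeds its greatest convex minorant on $[0,b]$, and pick $y_2\in(y_1,y_3)$. The minorant is affine on $[y_1,y_3]$, with slope $-\kappa_0\leq0$ say. So $\varphi_{\kappa_0}$ attains its minimum over $[0,b]$ at $y_1$ and $y_3$, but not at $y_2$. For $\kappa$ slightly larger than $\kappa_0$ we therefore have
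\begin{equation}\label{eq_three}
\varphi_\kappa(y_3)<\varphi_\kappa(y_2),\qquad\varphi_\kappa(y_1)<\min_{[y_2,b]}\varphi_\kappa.
\end{equation}

By subexponential growth there are $L_n\to\infty$ with $L_n>b$ and $\varphi(L_n+b)/\varphi(L_n)\to1$. Consider the processes
\[ X^{(n)}_t=B_t/n-t-L_nN^{(n)}_t, \]
where $N^{(n)}$ is an independent Poisson process of rate $r_n=\kappa/\varphi(L_n)\to0$. Let $H_n$ be the corresponding payoff. The supremum of $X^{(n)}$ is at most that of $B_t/n-t$, which is an exponential variable $\xi_n$ of rate $2n^2$. So $\sup_x|H_n(x)-\varphi(x)|$ is at most the expected oscillation of $\varphi$ on $[0,\xi_n]$. This tends to $0$ by dominated convergence.

Let $0\leq y<a\leq b$, and let $T$ be either $\tau^y_a$ or $\sigma^y_a$ for $X^{(n)}$. Let $\theta$ be the same passage time for $B_t/n-t$. The following estimates are uniform in $y$ and $a$. By \eqref{eq_wald},
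\[ \E[\theta]=\int_y^a(1-e^{-2n^2z})\d z=a-y+o(1). \]
Also $\E[\theta^2]=O(1)$, since $\theta$ is at most the passage time of $t-B_t/n$ over $b$. So the probability that $N^{(n)}$ jumps before $\theta$ is $\E[1-e^{-r_n\theta}]=r_n(a-y+o(1))$. On that event $Y_T\in[L_n,L_n+b]$, and otherwise $Y_T=a$. Hence
\begin{equation}\label{eq_lin}
\E[H_n(Y^y_T)]-H_n(y)=\varphi_\kappa(a)-\varphi_\kappa(y)+o(1).
\end{equation}

Let $a_n\leq b$ be the level of a threshold solution for $X^{(n)}$, and let $n$ be large. By \eqref{eq_three} and \eqref{eq_lin}, from $y_2$ it is strictly better to wait for the level $y_3$ than to stop. So $a_n\geq y_2$. But then the same two displays show that from $y_1$ it is strictly better to stop than to wait for the level $a_n$. This contradiction shows that $\varphi$ is convex on $[0,b]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_iff}]
Theorem \ref{thm_main} shows that (b) implies (a). Under (a), Theorem \ref{thm_conv} shows for every $b>0$ that $\ell$ is convex on $[-b,0]$ and locally Lipschitz on $(0,\infty)$, and that $(1+u/b)\ell'(u)$ is non-decreasing in $u>0$. Letting $b\to\infty$, we find that $\ell$ is convex on both half-lines. Since it is continuous and has its minimum at $0$, it is convex on $\R$.
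\end{proof}

\section{Some examples}\label{sec_exam}

First let $X$ be a compound Poisson process plus a non-negative drift, with $\E[M]<\infty$. Suppose that the negative jumps are exponential with parameter $\eta$. The positive jumps may have any law. Then $\sigma^a_a>0$ a.s. Taking $y=c=a$ and $\tau=\sigma^a_a$ in Lemma \ref{lem_K} and comparing with \eqref{eq_wald}, we see that $\rho_a$ has no atom. Since $\onu(z)$ is proportional to $e^{-\eta z}$, the law of $\zeta_a$ enters \eqref{def_rho} only through a constant factor. Thus
\[ \rho_a(\mathrm dz)=\frac{F(z)e^{-\eta z}\d z}{\int_a^\infty F(x)e^{-\eta x}\d x}\qquad\text{on }(a,\infty). \]
The first example of \cite{CS} is of this type, with $\eta=1$ and $F(z)=1-e^{-z}$. For squared error our equation for the level becomes
\[ a+\frac{4-e^{-a}}{4-2e^{-a}}=b. \]
For $b=5$ this gives $a^*\approx3.995$, which is the value reported there.

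For an example with jumps of both signs, take no drift, upward $\mathrm{Exp}(2)$ jumps at rate $1$ and downward $\mathrm{Exp}(1)$ jumps at rate $2$. Then $e^{X}$ is a martingale and upward overshoots are $\mathrm{Exp}(2)$, so $F(z)=1-e^{-z}/2$. For squared error we get $b_0=7/6$, and for larger $b$ the level $a^*$ solves
\[ a+\frac{8-e^{-a}}{8-2e^{-a}}=b. \]
For the penalty $|x-b|$ we get $G(a)=2Q(b)/Q(a)-1$ on $[0,b]$, where $Q(a)=4e^{-a}-e^{-2a}$. So it is optimal to stop at once if $b\leq-\log(2-\sqrt{5/2})\approx0.870$, and otherwise
\[ a^*=-\log\Big(2-\sqrt{4-2Q(b)}\Big). \]

Finally let $X$ be a spectrally negative stable process with drift, with $\psi(\theta)=\theta^\alpha-\theta$ and $1<\alpha<2$. Here (A1) fails, $\mu=\Phi=1$ and
\[ \rho_0(\mathrm dz)=\frac{(1-e^{-z})z^{-\alpha}}{|\Gamma(1-\alpha)|}\d z\qquad\text{on }(0,\infty), \]
with no atom at $0$. Take $\varphi(x)=|x-b|^p$ with $p\geq1$. If $p\geq\alpha$ then $G\equiv\infty$, and it is optimal to stop at once for every $b$. If $p<\alpha$ then $G(0)$ is finite, and it is negative exactly when $b$ exceeds the unique root of
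\[ \int_0^\infty\operatorname{sgn}(z-b)\,|z-b|^{p-1}(1-e^{-z})z^{-\alpha}\d z=0. \]
So for $p<\alpha$ both cases of Theorem \ref{thm_main} occur, although the variance is infinite.

\begin{thebibliography}{99}

\bibitem{Allaart} Allaart, P.C. (2012). Predicting the supremum: optimality of `stop at once or not at all'. \emph{J. Appl. Probab.} \textbf{49}, 806--820.

\bibitem{AAGP} Andersen, L.N., Asmussen, S., Glynn, P.W. and Pihlsg{\aa}rd, M. (2015). L\'evy processes with two-sided reflection. In \emph{L\'evy Matters V}, Lecture Notes in Mathematics, Springer, 67--182.

\bibitem{BS} Baurdoux, E.J. and van Schaik, K. (2014). Predicting the time at which a L\'evy process attains its ultimate supremum. \emph{Acta Appl. Math.} \textbf{134}, 21--44.

\bibitem{BDP} Bernyk, V., Dalang, R.C. and Peskir, G. (2011). Predicting the ultimate supremum of a stable L\'evy process with no negative jumps. \emph{Ann. Probab.} \textbf{39}, 2385--2423.

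\bibitem{CS} Carvajal Pinto, M.B. and van Schaik, K. (2021). Optimally stopping at a given distance from the ultimate supremum of a spectrally negative L\'evy process. \emph{Adv. Appl. Probab.} \textbf{53}, 279--299. arXiv:1904.11911.

\bibitem{CST} Christensen, S., Salminen, P. and Ta, B.Q. (2013). Optimal stopping of strong Markov processes. \emph{Stochastic Process. Appl.} \textbf{123}, 1138--1159.

\bibitem{ChSo} Christensen, S. and Sohr, T. (2020). General optimal stopping with linear costs. arXiv:2001.09470.

\bibitem{DP} du Toit, J. and Peskir, G. (2007). The trap of complacency in predicting the maximum. \emph{Ann. Probab.} \textbf{35}, 340--365.

\bibitem{GPS} Graversen, S.E., Peskir, G. and Shiryaev, A.N. (2001). Stopping Brownian motion without anticipation as close as possible to its ultimate maximum. \emph{Theory Probab. Appl.} \textbf{45}, 41--50.

\bibitem{KLRS} Kruk, {\L}., Lehoczky, J., Ramanan, K. and Shreve, S. (2007). An explicit formula for the Skorokhod map on $[0,a]$. \emph{Ann. Probab.} \textbf{35}, 1740--1768.

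\bibitem{Kyp} Kyprianou, A.E. (2014). \emph{Fluctuations of L\'evy Processes with Applications}, 2nd edn. Springer.

\bibitem{MPM} Mijatovi\'c, A., Pistorius, M.R. and Mata, D. (2026). Optimal time to sell a stock in the presence of gap, default and volatility risks. arXiv:2612.16306.

\bibitem{Pist} Pistorius, M.R. (2004). On exit and ergodicity of the spectrally one-sided L\'evy process reflected at its infimum. \emph{J. Theoret. Probab.} \textbf{17}, 183--220.

\bibitem{WLK} Woodroofe, M., Lerche, H.R. and Keener, R. (1994). A generalized parking problem. In \emph{Statistical Decision Theory and Related Topics V}, Springer, 523--532.

\end{thebibliography}

\end{document}
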